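\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\JJ{\mathcal{J}}
\def\TT{\mathcal{T}}
\def\II{\mathcal{P}}
\def\fg{\mathfrak{g}}
\def\fo{\mathfrak{o}}
\def\Q{Q^{\vee}}
\def\ag{\mathcal{G}r}
\def\agr{\mathcal{G}r_{\mathbb{R}}}
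\def\bl{\bullet}
\def\wl{wt_{\lambda}}
\DeclareMathOperator{\lie}{Lie}

\begin{document}
\title{Peterson's theorem for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson's theorem, proved by Lam and Shimozono, matches the quantum Schubert classes of a complex flag variety with the Schubert classes of an affine Grassmannian. We prove an open-string version for every real semisimple group and every real parabolic subgroup. The Floer complex of the real flag manifold is obtained, cell by cell, from the cellular chain complex of the real affine Grassmannian, which is a model for the based loop space of the dual compact symmetric space. The comparison map takes the Pontryagin product to the Floer product. It is defined over $\mathbb{Z}$ whenever the real flag manifold is orientable and relatively spin, and over $\mathbb{Z}/2$ always. For a minimal parabolic subgroup, the integral Floer cohomology ring, torsion included, is a localization of the sign-twisted Pontryagin ring.

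The map is a Lagrangian form of the Savelyev-Seidel homomorphism. We compute it at the chain level by counting real sections of flag bundles over the projective line.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{introduction}\label{1}
Let $G$ be a simply-connected semisimple algebraic group defined over $\RR$ and $P$ a parabolic subgroup defined over $\RR$. The real locus $L$ of the flag variety $X=G/P$ is a monotone Lagrangian submanifold. These Lagrangians include the real, complex, quaternionic and octonionic flag manifolds, the real quadrics and the unitary groups. The Floer complex $CF^{\bl}(L)$ has a basis $\{q^{\eta}\sigma_v\}$, where $v$ runs over the Schubert cells of $L$ and $\eta$ over the degrees of discs.

The group $G$ also determines a compact symmetric space $U/K$. By a theorem of Quillen, its based loop space is homotopy equivalent to the real affine Grassmannian $\agr$. The Schubert cells $\{\xi_{\wl}\}_{\wl\in W_{af}^-}$ of $\agr$ form a basis of the cellular chain complex $C_{\bl}(\agr;\fo)$, where $\fo$ is a local system of signs described in Section \ref{2c}.

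If $G$ is a complex group regarded as a real one, then $L$ is a diagonal, its Floer cohomology is the quantum cohomology of a complex flag variety, and $U/K$ is a compact Lie group. In that case both differentials vanish, and the two bases are matched by the theorem of Peterson \cite{Peter} and Lam-Shimozono \cite{LS}. For other real groups the Schubert cells need not be cycles, and both sides can have torsion. We show that the theorem survives as a statement about complexes.

\begin{theorem}\label{main}
Let $P$ be a minimal real parabolic subgroup, and take coefficients in any commutative ring. For suitable orientations of the cells, the map
\[
\begin{array}{ccccc}
\Phi&:&C_{-\bl}(\agr;\fo)&\to &CF^{\bl}(L)\\ [.5em]
& & \xi_{\wl} & \mapsto & q^{\lambda}\sigma_{w}
\end{array}
\]
is an injective chain map. For every regular antidominant $\lambda$, the cell $\xi_{t_{\lambda}}$ is a cycle and $\Phi$ induces an isomorphism of graded rings
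\[ H_{-\bl}(\Omega(U/K);\fo)\big[\xi_{t_{\lambda}}^{-1}\big]\xrightarrow{\ \sim\ } HF^{\bl}(L).\]
\end{theorem}

For a general $P$, some of the cells are discarded. The remaining ones are called admissible. They are singled out by the alcove condition in Definition \ref{admissible}.

\begin{theorem}\label{P}
Let $P$ be any real parabolic subgroup. Assume that $L$ is orientable and relatively spin, or that $2=0$ in the coefficient ring. For suitable orientations of the cells, the formula
\[
\Phi(\xi_{\wl})=\begin{cases} q^{\lambda+\Lambda_P}\sigma_{wW_P} & \text{if $\wl$ is admissible,}\\ 0&\text{otherwise}\end{cases}
\]
defines a chain map $C_{-\bl}(\agr;\fo)\to CF^{\bl}(L)$ which induces a homomorphism of unital graded rings. Distinct admissible cells have distinct images, and every $\sigma_v$ becomes the image of a cell after multiplication by a suitable monomial $q^{\eta}$.
\end{theorem}

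Thus the Floer differential of a real flag manifold is determined by the attaching maps of a loop space. In Section \ref{5} we deduce that, modulo $2$ in general and over $\ZZ$ when all root multiplicities are at least $2$, the Floer structure constants are Pontryagin structure constants. We also obtain a Lagrangian analogue of the Peterson-Woodward comparison formula, and two vanishing theorems away from characteristic $2$.

\begin{remark}
The closest earlier result is due to Bae, Chow and Leung \cite{BCL}. Using a Lagrangian correspondence from $T^*(U/K)$, they identified the Floer cohomology for a minimal parabolic subgroup with a localization of the Pontryagin ring. To our knowledge, outside the group case this was known only with coefficients in $\ZZ/2$, where Bott and Samelson \cite{BS} showed that all cells are cycles. What we add is the case of an arbitrary parabolic subgroup, and the chain-level statement over $\ZZ$. Earlier computations for particular real flag manifolds include \cite{Oh} for real forms of Hermitian symmetric spaces, \cite{FOOO2} for odd-dimensional real projective spaces over $\ZZ$, and \cite{NU} for $S^3$ and $U(2)$.
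\end{remark}

\begin{remark}
Our method is modelled on Chow's proof \cite{Chow} of the Peterson-Lam-Shimozono theorem. We take from it the idea of realizing Peterson's map by Savelyev's parametrized Seidel map \cite{Sav}, the use of the Fulton-Woodward transversality argument \cite{FW}, and the shape of the dimension count in Section \ref{4c}. The unparametrized Lagrangian Seidel map is due to Hu and Lalonde \cite{HL}. Chow integrates over resolutions of Schubert varieties and uses torus localization. Neither is available for integral real Schubert cells, so we work with the open cells and with pearly trajectories.
\end{remark}

\begin{remark}
Our results are non-equivariant and concern the monotone symplectic form. They identify two sets of structure constants, but do not give a combinatorial rule for either. For extensions of Peterson's theory in closed-string directions, see \cite{Kato, CCCL, LRY}.
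\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{2}
\subsection{Some notations}\label{2a}
We identify algebraic groups and varieties with their complex points, indicate real points by a subscript $\RR$, and write $\tau$ for complex conjugation. Our references for the structure theory are \cite{BT1,BT2}. Choose a $\tau$-stable maximal compact subgroup $U\subset G$ and put $K:=U\cap G_{\RR}$. Since $G$ is simply-connected, $K$ is connected and $U/K$ is simply-connected.

Let $A\subset G$ be a maximal $\RR$-split torus with $\mathfrak{a}:=\lie(A_{\RR})\subset i\lie(U)$, and let $T\supset A$ be a maximal torus defined over $\RR$. The cocharacter lattice of $T$ is the coroot lattice $\Q$. The cocharacter lattice of $A$ is the sublattice $\Lambda\subset\Q$ of Galois invariants. Let $\Sigma$ be the system of restricted roots, which may be non-reduced, and $W$ its Weyl group. For $\alpha\in\Sigma$, let $\fg_{\alpha}$ be the root space in $\fg:=\lie(G_{\RR})$ and put $m_{\alpha}:=\dim\fg_{\alpha}$. Simple connectedness of $G$ implies that $\Lambda$ is spanned by the coroots of $\Sigma$ \cite[Section 4]{BT2}. A choice of positive roots $\Sigma^+$ determines two opposite minimal real parabolic subgroups $P_0^+$ and $P_0^-$ containing $A$.

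Fix $a\in\mathfrak{a}$ with $0<\alpha(a)<1$ for all $\alpha\in\Sigma^+$. For $\mu\in\Lambda$ and $\alpha\in\Sigma$, put
\begin{equation}\label{nalpha}
n_{\alpha}(\mu):=\lfloor\alpha(\mu-a)\rfloor=\begin{cases}\alpha(\mu)-1&\alpha\in\Sigma^+,\\ \alpha(\mu)&\alpha\in-\Sigma^+.\end{cases}
\end{equation}
Let $W_{af}^-$ be the set of $\wl\in W\ltimes\Lambda$ such that $\lambda-w^{-1}a$ is antidominant. For each $\mu\in\Lambda$ the point $\mu-a$ is regular, so $\wl\mapsto w(\lambda)$ is a bijection from $W_{af}^-$ to $\Lambda$. If $\wl\in W_{af}^-$ and $\mu=w(\lambda)$, then
\begin{equation}\label{chamber}
n_{\alpha}(\mu)\geqslant 0\quad\Longleftrightarrow\quad \alpha\in-w\Sigma^+.
\end{equation}

\subsection{Real flag manifolds}\label{2b}
Let $P\supset P_0^+$ be a real parabolic subgroup. Denote by $\Sigma_P$, $W_P$ and $\Q_P$ the restricted root system, the restricted Weyl group and the absolute coroot lattice of its Levi subgroup, and put $\Sigma_P^+:=\Sigma_P\cap\Sigma^+$. The derived group of the Levi subgroup is simply-connected, so $\Lambda_P:=\Lambda\cap\Q_P$ is spanned by the coroots of $\Sigma_P$. We have
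\[ \Gamma:=\Lambda/\Lambda_P\subseteq \Q/\Q_P\simeq H_2(X),\qquad X:=G/P.\]

Equip $X$ with its complex structure $J_0$ and with the $U$-invariant K\"ahler form in the class $c_1:=c_1(X)$. Then $\tau$ is anti-symplectic. Its fixed locus is the connected Lagrangian $L=G_{\RR}/P_{\RR}$. The $A$-fixed points of $L$ are the points $y_v:=vP$ with $v\in W/W_P$, and
\[ T_{y_v}L\simeq\bigoplus_{\alpha\in\Sigma_v}\fg_{\alpha},\qquad \Sigma_v:=-v(\Sigma^+\setminus\Sigma_P^+).\]
The flow $\phi_s:=\exp(-sa)$ is the gradient flow of a Morse function on $L$ \cite{DKV}. The points that tend to $y_v$ as $s\to-\infty$, respectively $s\to+\infty$, form the cells
\[ S_v:=P^-_{0,\RR}\cdot y_v,\qquad\text{respectively}\qquad S^v:=P^+_{0,\RR}\cdot y_v.\]
Put $d(v):=\dim S^v=\sum_{\alpha\in\Sigma_v\cap\Sigma^+}m_{\alpha}$.

\begin{lemma}\label{transverse}
A $P^-_{0,\RR}$-equivariant smooth map from a manifold to $L$ is transverse to every $S^v$.
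\end{lemma}
\begin{proof}
The Lie algebras of $P_{0,\RR}^-$ and $P_{0,\RR}^+$ span $\fg$, and $G_{\RR}$ is transitive on $L$.
\end{proof}

Let $D\subset\PP^1$ be the closed upper half-plane together with $\infty$. A map $u:(D,\partial D)\to(X,L)$ has a double $\hat{u}:\PP^1\to X$, defined by $\hat{u}(\bar{z})=\tau(u(z))$. We call $\eta:=[\hat{u}]\in H_2(X)$ the degree of $u$. The Maslov index of $u$ is $\langle c_1,\eta\rangle$, and its area is half of this number. Hence $L$ is monotone.

\begin{lemma}\label{degrees}
The degree of every disc lies in $\Gamma$.
\end{lemma}
\begin{proof}
The degree is a homomorphism on $\pi_2(X,L)$. On the image of $\nu\in\pi_2(X)=\Q/\Q_P$ its value is the sum of $\nu$ and its Galois conjugate, which lies in $\Gamma$. The group $\pi_1(L)$ is generated by the closures of the one-dimensional cells $S^v$. Each of these is the real locus of a line which is an orbit of the subgroup $SL_2$ attached to a simple restricted root $\alpha$. It therefore bounds a disc of degree $\alpha^{\vee}+\Lambda_P$.
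\end{proof}

A \emph{pearly trajectory} from a point $y\in L$ to $S^v$ is a sequence $(s_1,u_1,\ldots,s_r,u_r)$, with $r\geqslant 0$, of the following kind. Each $s_i$ is a positive number, each $u_i$ is a non-constant $J_0$-holomorphic disc modulo the dilations of $D$, and
\[ u_1(0)=\phi_{s_1}(y),\qquad u_{i+1}(0)=\phi_{s_{i+1}}(u_i(\infty)),\qquad u_r(\infty)\in S^v.\]
For $r=0$ the condition is $y\in S^v$. The degree of the trajectory is the sum of the degrees of its discs. For a pearly trajectory starting from a cell $S_{v'}$, we omit $s_1$ and require $u_1(0)\in S_{v'}$; if $r=0$ it is a flow line.

The flow $\phi_s$ extends holomorphically to $X$ and preserves $S^v$. Consequently the substitution
\begin{equation}\label{slide}
u_i\mapsto \phi_{-s_1-\cdots-s_i}\circ u_i
\end{equation}
identifies a space of pearly trajectories with the product of a space of nodal chains of discs and the orthant of the parameters $s_i$.

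\begin{lemma}\label{pearls}
Every non-constant $J_0$-holomorphic disc has Maslov index at least $2$. All spaces of pearly trajectories from $S_{v'}$ to $S^v$ are transversely cut out.
\end{lemma}
\begin{proof}
Let $u$ be a non-constant holomorphic disc. The bundle $\hat{u}^*TX$ is globally generated and receives a non-zero map from $T\PP^1$. So its degree is at least $2$ and its $H^1$ vanishes. The cokernel of the linearized operator at $u$ is the real part of this $H^1$, so $u$ is regular. Evaluation at one boundary point is $G_{\RR}$-equivariant, hence a submersion. It follows that the nodal chains starting on $S_{v'}$ form a manifold with an action of $P^-_{0,\RR}$. Now apply Lemma \ref{transverse} to the evaluation at the last point, and use \eqref{slide}.
\end{proof}

Let $R$ be a commutative ring. From now on we assume that either $2=0$ in $R$, or we are given
\begin{enumerate}
\item[(O)] an orientation of $L$, an oriented $U$-equivariant real vector bundle $V$ on $X$, and a spin structure on $TL\oplus V|_L$.
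\end{enumerate}
Every class in $H^2(X;\ZZ/2)$ comes from a homogeneous line bundle, so such data exist exactly when $L$ is orientable and relatively spin. They always exist for $P=P_0^+$. Indeed, if $\fg=\lie(K)\oplus\mathfrak{s}$ is the Cartan decomposition, then $L$ is the orbit $K\cdot a\subset\mathfrak{s}$, and its normal bundle is $L\times\mathfrak{a}$.

We use the pearl model for Floer cohomology \cite{BC}, with orientations as in \cite[Chapter 8]{FOOO} and \cite{Zap}. Thus
\[ CF^{\bl}(L):=\bigoplus_{v\in W/W_P}\ \bigoplus_{\eta\in\Gamma}R\cdot q^{\eta}\sigma_v,\qquad \deg (q^{\eta}\sigma_v):=d(v)+\langle c_1,\eta\rangle .\]
The differential is $R[\Gamma]$-linear, and the coefficient of $q^{\eta}\sigma_v$ in the differential of $\sigma_{v'}$ counts the rigid pearly trajectories of degree $\eta$ from $S_{v'}$ to $S^v$. By Lemma \ref{pearls} no perturbation is needed here. The cohomology $HF^{\bl}(L)$ is an $R[\Gamma]$-algebra with unit $\sigma_1$. The product counts discs solving a generic inhomogeneous Cauchy-Riemann equation for $J_0$, with pearly trajectories from the first and second factors arriving at $-1$ and $1$ respectively, and with one pearly trajectory leaving from $\infty$.

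A non-orientable $L$ may bound topological discs of Maslov index one. By Lemma \ref{pearls} none of them is $J_0$-holomorphic, which is all that the constructions require. In that case $HF^{\bl}(L)$ means the Floer cohomology defined by $J_0$.

\subsection{Real affine Grassmannian}\label{2c}
Let $\Omega$ be the group of smooth paths $\gamma:[0,1]\to U$ with $\gamma(0)=1$ and $\gamma(1)\in K$, under pointwise multiplication. Projection to $U/K$ is an equivalence of $H$-spaces from $\Omega$ to $\Omega(U/K)$. In particular $\Omega$ is connected.

Given the data (O), let $\widetilde{K}$ be the group of pairs consisting of an element of $K$ and a lift of its action to the spin structure. It is a double cover of $K$, possibly trivial. Its pullback under $\gamma\mapsto\gamma(1)$ is a central extension $\widetilde{\Omega}$ of $\Omega$ by $\{\pm1\}$. We let $\fo$ be the associated local system of free $R$-modules of rank one. If $2=0$ in $R$, we let $\fo$ be constant. In both cases the group law makes $H_{\bl}(\Omega;\fo)$ a graded ring.

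Let $\ag:=G(\CC((z)))/G(\CC[[z]])$ and let $\agr$ be its real locus. Recall that $\ag$ is identified with the group of based polynomial loops in $U$ \cite[Section 8.3]{PS}. Under this identification $\agr$ is the subgroup of loops with $g(\bar{z})=\tau(g(z))$. Restricting such a loop to the arc $c(t):=e^{\pi it}$, $0\leqslant t\leqslant 1$, gives a homomorphism $\agr\to\Omega$. Put
\[ \II:=\{g\in G(\RR[[z]])\mid g(0)\in P_0^-\}.\]
We need the following theorem of Quillen; see \cite{Mitchell} and also \cite{Nadler}.

\begin{theorem}\label{quillen}
The homomorphism $\agr\to\Omega$ is a homotopy equivalence. The orbits $C_{\mu}:=\II\cdot z^{\mu}$, $\mu\in\Lambda$, are the open cells of a CW structure on $\agr$, and their closure relation is the Bruhat order.
\end{theorem}

The pro-unipotent radical of $\II$ is transitive on $C_{\mu}$, and $C_{\mu}$ is $A_{\RR}$-equivariantly isomorphic to its tangent space at $z^{\mu}$. This tangent space is the sum of the spaces $z^k\fg_{\alpha}\subset\lie(\II)$ with $k<\alpha(\mu)$. Hence
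\begin{equation}\label{dimcell}
\dim C_{\mu}=\sum_{\alpha\in\Sigma}m_{\alpha}\max(n_{\alpha}(\mu),0).
\end{equation}
For $\wl\in W_{af}^-$, we denote by $\xi_{\wl}\in C_{\bl}(\agr;\fo)$ the generator given by the cell $C_{w(\lambda)}$. It is defined up to sign, and the signs will be fixed in Section \ref{4d}.

\begin{lemma}\label{translation}
Let $\lambda\in\Lambda$ be antidominant and suppose that $\xi_{t_{\lambda}}$ is a cycle. Then right Pontryagin multiplication by $\xi_{t_{\lambda}}$ is induced by a chain map $m$ of $C_{\bl}(\agr;\fo)$ with
\[ m(\xi_{wt_{\lambda'}})=\pm\,\xi_{wt_{\lambda'+\lambda}}\qquad\text{for all }wt_{\lambda'}\in W_{af}^-.\]
\end{lemma}
\begin{proof}
Let $Y$ be the real locus of the closure of $G(\CC[[z]])\cdot z^{\lambda}$. It is a finite subcomplex whose only cell of top dimension is $C_{\lambda}$. Since $Y$ is stable under $G(\RR[[z]])$, the translate $gY$ depends only on the point of $\agr$ defined by $g$. Put $\mu:=w(\lambda')$. The multiplication $C_{\mu}\times Y\to\agr$ is then identified with the second projection of
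\[ Z:=\{(g,h)\in C_{\mu}\times\agr\mid h\in gY\}.\]
This projection is $\II$-equivariant, so its image is a union of cells of dimension at most $\dim C_{\mu}+\dim Y$. Multiplication by $\xi_{t_{\lambda}}$ therefore defines a cellular chain map $m$.

The point $(z^{\mu},z^{\mu+w(\lambda)})$ lies in $Z$. By \eqref{chamber} and \eqref{dimcell} we have $\dim C_{\mu+w(\lambda)}=\dim C_{\mu}+\dim Y$. Now $Z$ is the real locus of an irreducible complex variety of this dimension. So the orbit of our point under the complexified pro-unipotent radical of $\II$ is Zariski open in it. Subgroups of unipotent groups are connected, so this orbit projects isomorphically onto the complexification of $C_{\mu+w(\lambda)}$. Its complement has smaller dimension, and the formula follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lagrangian Savelyev-Seidel homomorphism}\label{3}
This section combines the constructions of \cite{Sav} and \cite{HL}. The analysis involved is the usual transversality, compactness and gluing theory for a monotone Lagrangian \cite{BC,Zap}.

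\subsection{Bundles over the disc}\label{3a}
The arc $c$ cuts $D$ into two half-discs $D_0\ni 0$ and $D_{\infty}\ni\infty$. For $\gamma\in\Omega$, define
\[ E_{\gamma}:=\big((D_0\times X)\sqcup (D_{\infty}\times X)\big)\big/\ (c(t),y)_0\sim(c(t),\gamma(t)\cdot y)_{\infty}.\]
Since $\gamma(0)$ and $\gamma(1)$ preserve $L$, the copies of $L$ in the two trivializations form a subbundle $N_{\gamma}$ over $\partial D$. By a \emph{section} we mean a section $u$ of $E_{\gamma}\to D$ with $u(\partial D)\subset N_{\gamma}$. The trivialization over $D_{\infty}$ makes $u(\infty)$ a point of $L$.

Doubling by $\tau$ turns a section into a principal $G$-bundle on $\PP^1$ with a reduction to $P$. We call the degree $\eta\in\Q/\Q_P$ of this reduction the degree of $u$. It is normalized so that it agrees with the earlier definition when $\gamma$ is constant. The vertical Maslov index of $u$ is $\langle c_1,\eta\rangle$. Since $\Omega$ is connected, Lemma \ref{degrees} shows that $\eta\in\Gamma$.

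Let $\JJ(\gamma)$ be the affine space of almost complex structures on $E_{\gamma}$ which restrict to $J_0$ on the fibers and make the projection holomorphic. Choose a $U$-connection which reduces to $K$ over $\partial D$. Its coupling form, plus a large multiple of an area form on $D$, tames any given compact subset of $\JJ(\gamma)$ and vanishes on $N_{\gamma}$. Hence, over a compact family of pairs $(\gamma,J)$, holomorphic sections of bounded Maslov index have bounded energy.

For $g\in\agr$ there is a preferred element of $\JJ(g)$. Indeed, the polynomial loop $g$ is the transition function of a real algebraic bundle
\begin{equation}\label{algebraic}
\hat{E}_g:=\big((\PP^1\setminus\infty)\times X\sqcup(\PP^1\setminus 0)\times X\big)\big/\ (z,y)_0\sim(z,g(z)\cdot y)_{\infty},
\end{equation}
whose restriction to $D$ is $E_g$ and whose real locus is $N_g$. We call the resulting complex structure the \emph{algebraic} one. By Schwarz reflection, its holomorphic sections are the restrictions to $D$ of the real algebraic sections of $\hat{E}_g$.

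\subsection{Moduli of sections}\label{3b}
Let $f:Z\to\Omega$ be a smooth map from a manifold with corners, and let $J_x\in\JJ(f(x))$, $x\in Z$, be a smooth family.

\begin{definition}\label{moduli}
For $v\in W/W_P$ and $\eta\in\Gamma$, let $\MM(f,v,\eta)$ be the space of triples consisting of a point $x\in Z$, a $J_x$-holomorphic section $u$ of $E_{f(x)}$, and a pearly trajectory from $u(\infty)$ to $S^v$, such that the degrees of the section and the trajectory add up to $\eta$.
\end{definition}

By the Riemann-Roch formula, its expected dimension is
\begin{equation}\label{vdim}
\dim Z+d(v)+\langle c_1,\eta\rangle .
\end{equation}
A section is embedded and transverse to the fibers. So for a generic family $J_x$, the parametrized spaces of sections are regular, and their evaluation maps are transverse to the countably many spaces of pearly trajectories. Then every $\MM(f,v,\eta)$ is a manifold of dimension \eqref{vdim}.

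Suppose the data (O) are given. The bundle $V$ extends to $E_{\gamma}$ by equivariance, and its pullback by a section has a unique spin structure. A lift of $\gamma$ to $\widetilde{\Omega}$ gives a spin structure on $T^{vert}N_{\gamma}\oplus V$. Together they give a spin structure on $u|_{\partial D}^*T^{vert}N_{\gamma}$, and so an orientation of the determinant line at $u$. The other lift gives the other spin structure on the circle, and hence the opposite orientation \cite[Chapter 8]{FOOO}. Thus an orientation of $Z$ and a trivialization of $f^*\fo$ orient $\MM(f,v,\eta)$.

\begin{lemma}\label{compact}
Let $Z$ be compact and let the family $J_x$ be generic on every face of $Z$. If \eqref{vdim} is $0$, then $\MM(f,v,\eta)$ is finite. If \eqref{vdim} is $1$, then a divergent sequence in it has a subsequence with one of the following limits:
\begin{enumerate}[(i)]
\item the point $x$ reaches a facet of $Z$;
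\item the trajectory breaks at a critical point;
\item some $s_i$ becomes $0$, or a node forms in the chain leading from the section to $S^v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Gromov limit could also contain spheres in the fibers, or discs which do not belong to the chain. All of them are $J_0$-holomorphic, so each non-constant one has Maslov index at least $2$ by Lemma \ref{pearls}. Delete them, along with any pearl that has become constant. What remains is a possibly broken configuration of expected dimension at most $-1$, and there is none. Limits with more than the allowed number of degenerations of types (i)--(iii) are excluded by dimension in the same way.
\end{proof}

\subsection{Construction of the homomorphism}\label{3c}
For every smooth singular simplex $f$ of $\Omega$ choose a generic family $J_x$, inductively and compatibly with the face maps. On twisted singular chains, define
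\[ \Phi_{SS}(f):=\sum_{v,\eta}\#\MM(f,v,\eta)\,q^{\eta}\sigma_v,\]
where the sum is over the pairs for which \eqref{vdim} vanishes. The sum is finite by the energy bound.

\begin{proposition}\label{ring}
$\Phi_{SS}$ is a chain map. The induced map $H_{-\bl}(\Omega;\fo)\to HF^{\bl}(L)$ does not depend on the choices, and it preserves degrees and products.
\end{proposition}
\begin{proof}
Degrees are preserved by \eqref{vdim}. In Lemma \ref{compact}, the two kinds of limits in (iii) cancel each other by gluing, as they do for the pearl complex. Limits (i) and (ii) give the two sides of the chain map equation. Applying the same argument to $Z\times[0,1]$ gives a chain homotopy between the maps defined by two sets of choices.

We turn to products. For $\gamma,\gamma'\in\Omega$ and $0<\epsilon\leqslant\frac12$, let $E^{\epsilon}_{\gamma,\gamma'}$ be the bundle obtained from $D\times X$ by clutching with $\gamma$ along the arc $-1+\epsilon c(t)$ and with $\gamma'$ along the arc $1+\epsilon c(t)$. Continue the inner trivialization at $1$ to the left along $\partial D$. This exhibits $E^{\epsilon}_{\gamma,\gamma'}$ as the bundle of the path which first follows $\gamma'(t)$ and then $\gamma(t)\gamma'(1)$. That path is homotopic to $\gamma\gamma'$ relative to its ends, naturally in $(\gamma,\gamma')$. The identification respects lifts to $\widetilde{\Omega}$. Hence, for cycles $b$ and $b'$, the class $\Phi_{SS}(b\cdot b')$ can be computed from the bundles $E^{1/2}_{\gamma,\gamma'}$ over $b\times b'$.

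Now let $\epsilon\to 0$. The domain degenerates to a central disc carrying the trivial bundle, with discs carrying $E_{\gamma}$ and $E_{\gamma'}$ attached by their points $\infty$ at $-1$ and $1$. Continue this deformation by inserting at each of the two nodes a pearly trajectory of total flow time $\rho$, and let $\rho$ run from $0$ to $\infty$. Take generic almost complex structures on the three bundles throughout. Unwanted bubbles are excluded as in Lemma \ref{compact}. At $\rho=\infty$ both inserted trajectories break, and the count is the one defining $\Phi_{SS}(b)\cdot\Phi_{SS}(b')$. Degrees add under gluing, and orientations are compatible with it. The one-dimensional parametrized moduli spaces therefore show that $\Phi_{SS}(b\cdot b')$ and $\Phi_{SS}(b)\cdot\Phi_{SS}(b')$ are cohomologous.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of main result}\label{4}
For $\mu\in\Lambda$, denote by $\MM(\mu,v,\eta)$ the space of Definition \ref{moduli} for the map $C_{\mu}\to\Omega$ and the algebraic complex structures. We describe a section of $E_g$ by the map $D\setminus 0\to X$ which it defines in the trivialization at $\infty$. In these terms $P^-_{0,\RR}$ acts on pairs $(g,u)$ by $p\cdot(g,u)=(pg,pu)$.

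\subsection{$A$-invariant sections}\label{4a}
Let $u_{\mu,v}$ be the section of $E_{z^{\mu}}$ given by the constant map $y_v$.

\begin{lemma}\label{constant}
The degree of $u_{\mu,v}$ is $\eta=v^{-1}(\mu)+\Lambda_P$. For this $\eta$, the expected dimension of $\MM(\mu,v,\eta)$ is
\begin{equation}\label{count}
\sum_{\alpha\in\Sigma\setminus\Sigma_v}m_{\alpha}\max(n_{\alpha}(\mu),0)+\sum_{\alpha\in\Sigma_v}m_{\alpha}\max(-n_{\alpha}(\mu),0).
\end{equation}
\end{lemma}
\begin{proof}
The reduction to $P$ defined by $u_{\mu,v}$ has transition function $z^{v^{-1}(\mu)}$, which gives the degree. Explicitly, \eqref{algebraic} shows that the vertical tangent bundle along the doubled section is $\bigoplus_{\alpha\in\Sigma_v}\OO(-\alpha(\mu))^{\oplus m_{\alpha}}$. Using \eqref{nalpha}, we get
\[ d(v)+\langle c_1,\eta\rangle=\sum_{\alpha\in\Sigma_v\cap\Sigma^+}m_{\alpha}-\sum_{\alpha\in\Sigma_v}m_{\alpha}\alpha(\mu)=-\sum_{\alpha\in\Sigma_v}m_{\alpha}n_{\alpha}(\mu).\]
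Adding \eqref{dimcell} gives \eqref{count}.
\end{proof}

\subsection{Regularity of the moduli}\label{4b}
Sections of a single bundle $E_g$ are often obstructed. The obstructions disappear once $g$ is allowed to move in its cell.

\begin{proposition}\label{regular}
Every space $\MM(\mu,v,\eta)$ is transversely cut out, and so are the spaces obtained by setting some of the $s_i$ equal to $0$.
\end{proposition}
\begin{proof}
Let $g\in C_{\mu}$ and let $u$ be a holomorphic section of $E_g$. Let $\TT$ be the pullback of the vertical tangent bundle of $\hat{E}_g$ by the double of $u$. This is a vector bundle on the projective line over $\RR$, and all spaces of sections below are taken over $\RR$. The cokernel of the linearized operator at $u$ is
\[ H^1(\PP^1;\TT)=\frac{H^0(\PP^1\setminus\{0,\infty\};\TT)}{H^0(\PP^1\setminus\infty;\TT)+H^0(\PP^1\setminus 0;\TT)}.\]
In the trivialization at $\infty$, the infinitesimal action of $G$ on $X$ is a surjection $\fg\otimes\OO\to\TT$ over $\PP^1\setminus 0$. Since $\PP^1\setminus\{0,\infty\}$ is affine, it induces a surjection
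\[ \kappa:\fg[z,z^{-1}]\to H^1(\PP^1;\TT).\]
The map $\kappa$ kills $\fg[z^{-1}]$. Hence its restriction to $z\fg[z]$ is still surjective.

For $Y\in z\fg[z]$ and $s\in\RR$, the loop $\exp(sY)$ belongs to $\II$. So $s\mapsto\exp(sY)\cdot g$ is a path in $C_{\mu}$. Along this path the transition function in \eqref{algebraic} is multiplied on the left by $\exp(sY)$. The derivative of the Cauchy-Riemann equation in this direction therefore has class $\pm\kappa(Y)$ in the cokernel. We conclude that the linearized operator of the parametrized problem over $C_{\mu}$ is surjective.

Thus the pairs $(g,u)$ form a manifold with an action of $P_{0,\RR}^-$. Attaching a nodal chain of discs at $u(\infty)$ again gives such a manifold, because the evaluation map on discs is a submersion. By Lemma \ref{transverse}, evaluation at the end of the chain is transverse to $S^v$. The proposition now follows from \eqref{slide}.
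\end{proof}

\subsection{Zero-dimensional components}\label{4c}
\begin{definition}\label{admissible}
An element $\wl\in W_{af}^-$ is \emph{admissible} for $P$ if
\begin{equation}\label{alcove}
-1<\beta(\lambda-w^{-1}a)<0\qquad\text{for all }\beta\in\Sigma_P^+.
\end{equation}
Equivalently, for each $\beta\in\Sigma^+_P$, we have $\beta(\lambda)=0$ if $w\beta$ is positive and $\beta(\lambda)=-1$ if $w\beta$ is negative.
\end{definition}

For a complex group this is the condition in \cite[Section 10]{LS}. When $\Sigma$ is non-reduced, it is imposed on both $\beta$ and $2\beta$. For $P=P_0^+$ it is vacuous.

\begin{proposition}\label{zerodim}
Let $\wl\in W_{af}^-$ and $\mu=w(\lambda)$. The space $\MM(\mu,v,\eta)$ is non-empty and zero-dimensional exactly when $\wl$ is admissible, $v=wW_P$ and $\eta=\lambda+\Lambda_P$. It then consists of the single point $(z^{\mu},u_{\mu,v})$.
\end{proposition}
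\begin{proof}
Suppose the space is zero-dimensional and consider one of its points. By \eqref{slide}, a configuration with $r$ pearls lies in an $r$-parameter family. So $r=0$, and the point is a pair $(g,u)$ with $u(\infty)\in S^v$.

The connected group $\exp(\mathfrak{a})$ preserves both $C_{\mu}$ and $S^v$. It therefore acts on the discrete space $\MM(\mu,v,\eta)$, and must fix $(g,u)$. Its only fixed point in $C_{\mu}$ is $z^{\mu}$, and its only fixed point in $S^v$ is $y_v$. So $g=z^{\mu}$, and $u$ is a map from the connected set $D\setminus 0$ to the fixed locus $X^A$ with $u(\infty)=y_v$. All weights of $A$ on $T_{y_v}X$ are non-zero, so $y_v$ is isolated in $X^A$. Hence $u=u_{\mu,v}$ and $\eta=v^{-1}(\mu)+\Lambda_P$.

Conversely, for this value of $\eta$ the pair $(z^{\mu},u_{\mu,v})$ always belongs to $\MM(\mu,v,\eta)$. By Proposition \ref{regular} it remains to decide when \eqref{count} vanishes. Its terms are non-negative, so it vanishes exactly when
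\[ n_{\alpha}(\mu)\geqslant 0\ \text{ for }\alpha\in\Sigma_v\qquad\text{and}\qquad n_{\alpha}(\mu)\leqslant 0\ \text{ for }\alpha\notin\Sigma_v.\]
By \eqref{chamber}, the first condition says that $w^{-1}v$ maps $\Sigma^+\setminus\Sigma_P^+$ into $\Sigma^+$. This means $v=wW_P$. Given that, the complement of $\Sigma_v$ is $w\Sigma^+\cup(-w\Sigma_P^+)$. On $w\Sigma^+$ the second condition holds automatically, again by \eqref{chamber}. On $-w\Sigma_P^+$ it says that
\[ n_{-w\beta}(\mu)=\lfloor-\beta(\lambda-w^{-1}a)\rfloor\]
vanishes for all $\beta\in\Sigma_P^+$, which is \eqref{alcove}. Finally, $W_P$ acts trivially on $\Gamma$, so $\eta=\lambda+\Lambda_P$.
\end{proof}

\subsection{Final step}\label{4d}
For each admissible $\wl$, choose the sign of the generator $\xi_{\wl}$ so that the point found in Proposition \ref{zerodim} counts as $+1$. Choose the remaining signs arbitrarily. Let $\Phi$ be the linear map defined by the formula in Theorem \ref{P}.

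\begin{proposition}\label{compare}
$\Phi$ is a chain map, and it induces $\Phi_{SS}$ on homology.
\end{proposition}
\begin{proof}
Write $\agr^{(k)}$ for the $k$-skeleton, which is a finite complex. By induction on $k$, choose a chain map $j$ from cellular to singular chains with the following property: for every $k$-cell $C_{\mu}$ with generator $\xi$, the chain $j(\xi)$ is a fundamental cycle of the pair $(C_{\mu}\cup\agr^{(k-1)},\agr^{(k-1)})$. Then $j$ induces the usual isomorphism on homology. Fix $N$. By Proposition \ref{ring}, it suffices to show that $\Phi_{SS}\circ j=\Phi$ on the cells of dimension at most $N$, after a small smoothing of $j$ and for suitable generic almost complex structures.

Fix a $k$-cell $C_{\mu}$ with $k\leqslant N$, and a pair $(v,\eta)$ with $k+d(v)+\langle c_1,\eta\rangle=0$. Consider the Gromov compactification of the moduli problem over the compact set $C_{\mu}\cup\agr^{(k-1)}$, for the algebraic complex structures. Over a cell of lower dimension the expected dimension is negative. It is also negative for configurations with a node or a break, and for those obtained by deleting bubbles as in Lemma \ref{compact}. By Proposition \ref{regular} and Lemma \ref{pearls}, all of these are absent. So the compactification is just $\MM(\mu,v,\eta)$. By Proposition \ref{zerodim}, it is empty or consists of one regular point lying over $z^{\mu}$.

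Only finitely many simplices occur in the chains $j(\xi)$ under consideration. Approximate them by smooth simplices, and approximate their algebraic complex structures by generic smooth families, compatibly with faces. If the approximation is close enough, Gromov compactness shows that every solution is close to an algebraic one. This holds for all $(v,\eta)$ at once, by the energy bound. Near a regular solution, the implicit function theorem shows that the signed count equals the sign of that solution times the local degree of $j(\xi)$ at $z^{\mu}$. The local degree is $1$. Hence $\Phi_{SS}(j(\xi))=\Phi(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P}]
By Propositions \ref{ring} and \ref{compare}, $\Phi$ is a chain map which is multiplicative on homology. It is unital because $\Phi(\xi_1)=\sigma_1$.

Fix $v\in W/W_P$ and $\eta\in\Gamma$. The pairs $(w,\lambda)$ with $wW_P=v$ and $\lambda+\Lambda_P=\eta$ form a torsor under $W_P\ltimes\Lambda_P$, and the map $(w,\lambda)\mapsto\lambda-w^{-1}a$ is equivariant. The group $W_P\ltimes\Lambda_P$ is generated by the reflections in the hyperplanes $\{\beta=k\}$, for $\beta\in\Sigma_P$ and $k\in\ZZ$. So it permutes the alcoves of this arrangement simply transitively. The points $\lambda-w^{-1}a$ lie on none of the hyperplanes, and \eqref{alcove} describes one alcove. Hence exactly one of the pairs satisfies \eqref{alcove}. This shows that distinct admissible cells have distinct images.

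Let $(w,\lambda)$ be that pair. Choose $\nu\in\Lambda$ on which the roots in $\Sigma_P^+$ vanish and all other positive roots are negative. For large $k$, the element $wt_{\lambda+k\nu}$ belongs to $W_{af}^-$ and is admissible. Its cell is sent to $q^{\eta+k\nu}\sigma_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now $\Gamma=\Lambda$ and every cell is admissible, so $\Phi$ is an injective chain map. Both complexes are obtained by extension of scalars from complexes over $\ZZ$. Write $C:=C_{\bl}(\agr;\fo)$. For antidominant $\lambda$, the element $\Phi(\xi_{t_{\lambda}})=q^{\lambda}\sigma_1$ is a cocycle, so $\xi_{t_{\lambda}}$ is a cycle. Its image in $HF^{\bl}(L)$ is a central unit.

Let $\lambda$ be regular antidominant. Then $CF^{\bl}(L)$ is the increasing union of the subcomplexes $q^{-k\lambda}\Phi(C)$, $k\geqslant 0$. So every class in $HF^{\bl}(L)$ has the form $\Phi(x)\Phi(\xi_{t_{\lambda}})^{-k}$. To see that $HF^{\bl}(L)$ is the ring of right fractions, it remains to prove that
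\begin{equation}\label{kernel}
\Phi(x)=0\quad\Longrightarrow\quad x\cdot\xi_{t_{\lambda}}^{\,k}=0\ \text{ for some }k
\end{equation}
for all homology classes $x$.

Define $\theta:C\to C$ by $\theta(\xi_{wt_{\lambda'}}):=\xi_{wt_{\lambda'+\lambda}}$. Since $\Phi\circ\theta=q^{\lambda}\Phi$, this is a chain map, and $HF^{\bl}(L)$ is the direct limit of $H(C)$ along $\theta$. By Lemma \ref{translation}, multiplication by $\xi_{t_{\lambda}}$ is given by a chain map $m$ which agrees with $\theta$ on each cell up to sign. We have to deal with these signs.

Join two basis elements of $C$ if one occurs in the integral boundary of the other. Call the span of a connected component of this graph a block. Then $C$ is the direct sum of its blocks, as a complex. Define the blocks of $CF^{\bl}(L)$ in the same way. Both $m^l$ and $\theta^l$ are chain maps over $\ZZ$, so the sign by which they differ is the same on two joined cells. Hence
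\begin{equation}\label{signs}
m^l=\pm\theta^l\quad\text{on each block of }C,\text{ for every }l\geqslant 0.
\end{equation}

Suppose $\Phi(x)=0$, and represent $x$ by a cycle. This cycle involves finitely many cells. Any path in the graph of $CF^{\bl}(L)$ lies in some $q^{-k\lambda}\Phi(C)$. So we can choose $k$ such that, whenever two of these cells are sent by $\Phi$ into the same block of $CF^{\bl}(L)$, their images under $\theta^k$ lie in the same block of $C$. Write $m^k(x)=\sum_i x_i$, where the $x_i$ belong to the distinct blocks of $C$ containing these images. By the choice of $k$, the classes $\Phi(x_i)$ belong to distinct blocks of $CF^{\bl}(L)$. By multiplicativity, their sum is $\Phi(x)q^{k\lambda}=0$. So each $\Phi(x_i)$ vanishes, and therefore $\theta^l(x_i)=0$ for large $l$. By \eqref{signs}, $m^l(x_i)=0$ as well. Thus $m^{k+l}(x)=0$, which proves \eqref{kernel}.
\end{proof}

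%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}\label{5}
\subsection{Structure constants}
For $x=\wl\in W_{af}^-$, write $\bar{x}:=wW_P$ and $\eta(x):=\lambda+\Lambda_P$.

\begin{corollary}\label{constants}
Suppose that $2=0$ in $R$, or that $m_{\alpha}\geqslant 2$ for all $\alpha\in\Sigma$. Then all $\xi_x$ are cycles, and $HF^{\bl}(L)$ is a free $R[\Gamma]$-module with basis $\{\sigma_v\}$. If $x$ and $y$ are admissible and $\xi_x\cdot\xi_y=\sum_{z}b_{xy}^z\,\xi_z$, then
\[ \sigma_{\bar{x}}\cdot\sigma_{\bar{y}}=\sum_{z\text{ admissible}}b_{xy}^z\,q^{\eta(z)-\eta(x)-\eta(y)}\,\sigma_{\bar{z}}.\]
Every structure constant of $HF^{\bl}(L)$ is obtained in this way. In particular, each of them is equal, up to sign, to a structure constant for the minimal parabolic subgroup.
\end{corollary}
\begin{proof}
The real locus of a Schubert variety carries a fundamental class modulo $2$ \cite{BH}, so the cellular differential vanishes modulo $2$.

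Suppose that all $m_{\alpha}\geqslant 2$. Give each wall $\{\alpha=k\}$ the weight $\sum m_{\alpha'}$, summed over the positive roots $\alpha'$ which take a constant integer value on it. Formula \eqref{dimcell} says that $\dim C_{\mu}$ is the total weight of the walls separating $a$ from $\mu$. This is the total weight of the letters in a reduced word for the corresponding element of $W_{af}^-$. The other cells in the closure of $C_{\mu}$ come from proper subwords, so they have codimension at least $2$. Again the cellular differential vanishes. There are no one-dimensional cells, so $\fo$ is trivial.

In both cases Theorem \ref{P} shows that the Floer differential vanishes and gives the product formula. Its last assertion shows that all structure constants occur. The comparison with the minimal parabolic subgroup follows by applying the same formula to $P_0^+$.
\end{proof}

The condition $m_{\alpha}\geqslant 2$ holds for the complex groups, for $SL_n(\mathbb{H})$ and $Sp(p,q)$, for $Spin(n,1)$ with $n\geqslant 3$, and for $E_{6(-26)}$ and $F_{4(-20)}$. For a complex group, Corollary \ref{constants} is, up to orientation conventions, the non-equivariant theorem of \cite{LS} together with the comparison formula of \cite{Woodward}.

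\begin{example}
Let $G_{\RR}=Spin(n+1,1)$ with $n\geqslant 2$. Then $L$ is the sphere $S^n$ in the $n$-dimensional quadric, and $U/K=S^{n+1}$. The Pontryagin ring is $\ZZ[x]$, with $x$ in dimension $n$ and $\xi_{t_{-\alpha^{\vee}}}=\pm x^2$. Theorem \ref{main} gives $HF^{\bl}(L)=\ZZ[x^{\pm1}]$. The point class is $\pm x^{-1}$, so its square is $\pm q^{\alpha^{\vee}}$.
\end{example}

\subsection{Vanishing away from characteristic two}
By Corollary \ref{constants}, $HF^{\bl}(L)$ is as large as possible in characteristic $2$. The integral theorem shows that this often fails in other characteristics.

\begin{corollary}\label{torsion}
Let $P$ be arbitrary and $R=\ZZ$. If the double cover $\widetilde{K}$ is connected, then $HF^{\bl}(L)$ is annihilated by $2$. This is the case when $P$ is minimal, the spin structure is induced by the embedding $L\subset\mathfrak{s}$, and $U/K$ is not spin.
\end{corollary}
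\begin{proof}
Since $U$ is simply-connected, the map $\pi_1(\Omega)\to\pi_1(K)$ is surjective. So $\fo$ has non-trivial monodromy, and $H_0(\Omega;\fo)=\ZZ/2$. The unit of $HF^{\bl}(L)$ lies in the image of this group. For the last assertion, $\widetilde{K}$ is the pullback of $Spin(\mathfrak{s})$ under the isotropy representation $K\to SO(\mathfrak{s})$. If it were disconnected, this representation would lift and $U/K$ would be spin.
\end{proof}

For example, this applies to the real flags in $\RR^3$, where $U/K=SU(3)/SO(3)$. It also applies to $\RR\PP^{2n+1}$ for $n\geqslant 1$, because a loop of rotations fixing a point does not lift to the spin structure. The latter agrees with the computation in \cite{FOOO2}.

\begin{corollary}\label{rational}
Let $G$ be split and simple of rank $r\geqslant 2$, let $P$ be a Borel subgroup, and let $R=\QQ$. For every choice of the data \textup{(O)}, $HF^{\bl}(L)$ is a torsion $\QQ[\Lambda]$-module.
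\end{corollary}
\begin{proof}
Suppose not. Then the unit is not a torsion element, and $\fo$ is trivial by Corollary \ref{torsion}. The classes $q^{\lambda}\sigma_1$ are linearly independent over $\QQ$, and hence so are the classes $\xi_{t_{\lambda}}$ with $\lambda$ antidominant. By \eqref{dimcell}, the sum $\sum_{i\leqslant N}\dim H_i(\Omega;\QQ)$ then grows at least like $N^r$.

By the Milnor-Moore theorem, this sum grows like $N^e$, where $e=\dim\pi_{odd}(U/K)\otimes\QQ$. The even rational homotopy groups of $K$ vanish, so $e$ is the dimension of the cokernel of
\[\pi_{odd}(K)\otimes\QQ\to\pi_{odd}(U)\otimes\QQ\simeq\QQ^r.\]
Since $\dim K=|\Sigma^+|>r$, the group $K$ is not abelian. It therefore contains a three-dimensional simple subgroup, and this maps non-trivially to $\pi_3(U)\otimes\QQ$. Hence $e<r$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

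\bibitem{BCL} H. Bae, C. H. Chow and N. C. Leung, \emph{Applications of the theory of Floer to symmetric spaces}, arXiv preprint (2021).

\bibitem{BC} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961).

\bibitem{BT1} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).

\bibitem{BT2} A. Borel and J. Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES 41 (1972).

\bibitem{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958).

\bibitem{CCCL} K. F. Chan, K. Chan, C. H. Chow and C. H. E. Lam, \emph{Iwahori-Coulomb branches, stable envelopes, and quantum cohomology of cotangent bundles of flag varieties}, arXiv:2601.19691.

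\bibitem{Chow} C. H. Chow, \emph{Peterson-Lam-Shimozono's theorem is an affine analogue of quantum Chevalley formula}, arXiv preprint (2021).

\bibitem{DKV} J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983).

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Antisymplectic involution and Floer cohomology}, Geom. Topol. 21 (2017).

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem{HL} S. Hu and F. Lalonde, \emph{A relative Seidel morphism and the Albers map}, Trans. Amer. Math. Soc. 362 (2010).

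\bibitem{Kato} S. Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, Ann. of Math. (2025).

\bibitem{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem{LRY} C. Li, K. Rietsch and M. Yang, \emph{A Peterson program for general Schubert varieties and mirror symmetry}, arXiv:2609.30242.

\bibitem{Mitchell} S. A. Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988).

\bibitem{Nadler} D. Nadler, \emph{Matsuki correspondence for the affine Grassmannian}, Duke Math. J. 124 (2004).

\bibitem{NU} Y. Nohara and K. Ueda, \emph{Floer cohomologies of non-torus fibers of the Gelfand-Cetlin system}, J. Symplectic Geom. 14 (2016).

\bibitem{Oh} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks III: Arnold-Givental conjecture}, The Floer memorial volume, Progr. Math. 133, 1995.

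\bibitem{Peter} D. Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Sav} Y. Savelyev, \emph{Quantum characteristic classes and the Hofer metric}, Geom. Topol. 12 (2008).

\bibitem{Woodward} C. Woodward, \emph{On D. Peterson's comparison formula for Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{Zap} F. Zapolsky, \emph{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory}, arXiv preprint (2015).

\end{thebibliography}

\end{document}
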